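\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\begin{center}
{\bf On minimal first-order wave equations\\ for spinless particles with varying speed}
\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Spinless particles with an arbitrary polynomial dispersion relation $F(E,\bp^2)=0$ are considered. We prove that the smallest rotation-covariant first-order wave equation for them has exactly $3n+\max(d_0,d-n)$ components. Here $n\geq1$ is the degree of $F$ in $\bp^2$, $d$ is its total degree in $E$ and $\bp$, and $d_0$ is the degree of $F(E,0)$. For the relations $f(E)=g(E)\bp^2$ with real coprime $f$ and $g$, the minimum is attained by an explicit Lagrangian equation. In particular, the known $6\times6$ equations for particles in space-time foam are replaced by optimal symmetric $5\times5$ ones. On-shell projection matrices and the Schr\"odinger form are obtained.
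\end{abstract}

\section{Introduction}

This letter determines how many components a first-order wave equation for a spinless particle must have when its dispersion relation is deformed. Such deformations are used to describe possible effects of quantum gravity at low energies. They usually preserve rotations, break the ordinary boost symmetry, and make the speed of a massless particle depend on its energy. A much studied example \cite{Ellis}, \cite{Amelino}, \cite{Smolin} is
\begin{equation}
E^2=\bp^2+m^2-(LE)^\alpha\bp^2 ,
\label{foam}
\end{equation}
where $L\neq0$ is a length and $\alpha$ is a positive integer. Other models add a term $E^3$ \cite{Myers} or higher powers of $\bp^2$ \cite{Horava}. All of them are special cases of
\begin{equation}
F(E,u)\equiv\sum_{r=0}^n f_r(E)\,u^r=0,\qquad u=\bp^2,
\label{F}
\end{equation}
where the $f_r$ are polynomials, $f_n\neq0$ and $n\geq1$.

First-order equations are known for particular $F$. The Klein--Gordon relation leads to the $5\times5$ Duffin--Kemmer--Petiau equation \cite{DKP}. Kruglov found a $10\times10$ equation for a scalar field with two masses \cite{Kruglov0}, and $6\times6$ equations for Eq.(\ref{foam}) with $\alpha=1$, both for $m\neq0$ \cite{Kruglov1} and for $m=0$ \cite{Kruglov2}. In the massless case the projection matrix of \cite{Kruglov2} exists only off shell. Galilei-invariant equations for scalar and vector fields were classified in \cite{Nikitin}.

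Algebraically, the problem is to write $F$ as the determinant of a matrix of first degree in $E$ and $\bp$. For polynomials in two variables, without symmetry, this goes back to Dixon \cite{Dixon}. Hyperbolic curves with cyclic or dihedral symmetry were treated in \cite{Pasley}. Landsberg and Ressayre \cite{LR} introduced the least size of a determinantal representation that respects the symmetries of a polynomial, and computed it for quadratic forms and for the permanent.

We find the least size for every relation (\ref{F}), with no assumption that $F$ is generic, irreducible or free of repeated factors. To our knowledge this has not been done before. The main step is the existence proof in Sec.~2. Projection matrices and Lagrangians are considered in Sec.~3, and Hamiltonians in Sec.~4.

We set $\hbar=c=1$, measure energies in units of an arbitrary fixed mass, and identify $E=i\partial_t$, $\bp=-i\nabla$. The symbol $\adj M$ denotes the adjugate of a matrix $M$.

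\section{Minimal wave equation}

Consider an equation with constant complex $N\times N$ matrices,
\begin{equation}
\Lambda(E,\bp)\Psi=0,\qquad \Lambda=\Gamma+\Gamma_0E+\Gamma_1p_1+\Gamma_2p_2+\Gamma_3p_3 .
\label{eq}
\end{equation}
We say that it describes spinless particles with the dispersion relation (\ref{F}) if three conditions hold.
\begin{itemize}
\item[(i)] There is a representation $U$ of $SU(2)$ such that $U\Lambda(E,\bp)U^{-1}=\Lambda(E,R\bp)$, where $R$ is the corresponding rotation.
\item[(ii)] $\det\Lambda$ is a non-zero constant multiple of $F(E,\bp^2)$.
\item[(iii)] All plane waves have zero helicity: for all complex $E$ and $k$, the generator $J_3$ annihilates the kernel of $\Lambda(E,0,0,k)$.
\end{itemize}
By (ii), every component of $\Psi$ obeys the scalar equation $F(i\partial_t,-\nabla^2)\Phi=0$. Let $d$ be the order of this equation, and put
\begin{equation}
d=\max_{f_r\neq0}(\deg f_r+2r),\qquad d_0=\deg f_0,\qquad s=\max(d_0,\,d-n),
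\label{s}
\end{equation}
with $d_0=0$ if $f_0=0$. Since $d\geq2n$, we have $s\geq n$.

\medskip
\noindent{\bf Theorem.} {\it For every polynomial (\ref{F}), the least $N$ compatible with (i)--(iii) is
\begin{equation}
N_{\min}=3n+s=3n+\max(d_0,\,d-n).
\label{main}
\end{equation}
In every equation of this size, $\Psi$ consists of $s$ scalars and $n$ vectors. The equation can be chosen so that the kernel of $\Lambda$ is one-dimensional at every complex point of the mass shell $F=0$, and so that its coefficients are real if $F$ is real.}
\medskip

We begin with the lower bound, using a decomposition into spin blocks in the manner of Gel'fand and Yaglom \cite{GY}. Let spin $j$ occur $N_j$ times in $U$. Let $N_+$ and $N_-$ be the sums of $N_j$ over even and over odd integers $j$, respectively.

For $\bp=(0,0,k)$ the matrix $\Lambda$ commutes with $J_3$, so it splits into blocks $\Lambda_h(E,k)$ of helicity $h$. If $h\neq0$, then $\det\Lambda_h$ has no complex zeros by (iii), and is therefore a non-zero constant. Hence
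\begin{equation}
\det\Lambda_0(E,k)=\mathrm{const}\cdot F(E,k^2).
\label{zero}
\end{equation}
The block $\Lambda_0$ has size $N_++N_-$, so $N_++N_-\geq d$.

The rotation by $\pi$ about the first axis reverses $k$ and multiplies the zero-helicity state of spin $j$ by $(-1)^j$. Thus the coefficient of $k$ in $\Lambda_0$ connects only even spins with odd ones, and its rank is at most $2N_-$. The degree of $\det\Lambda_0$ in $k$ cannot exceed this rank, so $N_-\geq n$.

At $\bp=0$, Schur's lemma gives $\Lambda=\bigoplus_jA_j(E)\otimes I_{2j+1}$, where $A_j$ has size $N_j$. For $j>0$ the polynomial $\det A_j$ divides the constant $\det\Lambda_j$. Hence $f_0$ is proportional to $\det A_0$, and $N_0\geq d_0$.

Substituting these three estimates into $N=\sum_j(2j+1)N_j$, we obtain
\begin{equation}
N\geq N_0+3N_-\geq d_0+3n,\qquad N\geq N_++3N_-\geq d+2n .
\label{lower}
\end{equation}
Thus $N\geq3n+s$. If $N=3n+s$, one of the two chains consists of equalities. Then only spins 0 and 1 occur, $N_1=n$ and $N_0=s$.

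The same rotation by $\pi$ shows that $\det\Lambda_{-h}(E,k)=\det\Lambda_h(E,-k)$, so non-constant factors with $h\neq0$ can only come in pairs. Therefore (iii) follows from (i) and (ii) whenever $F(E,k^2)$ is irreducible over $\mathbb C$.

We now construct an equation with $3n+s$ components. We first do this for all polynomials close to $u^n$, and then reach an arbitrary $F$ by a change of scale. Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\mathbb C^n$, with $e_{-1}=e_n=0$. The matrices
\begin{equation}
Xe_a=a\,e_{a-1},\qquad Ye_a=(n-1-a)e_{a+1},\qquad De_a=(2a-n+1)e_a
\end{equation}
obey the $sl(2)$ relations $[Y,X]=D$, $[D,Y]=2Y$, $[D,X]=-2X$. This algebra is auxiliary and is unrelated to rotations of space. Define two matrices of first degree in $E$ by
\begin{equation}
G(E)e_a=e_a+Ee_{a+1},\qquad B(E)e_a=a\,e_{a-1}-(n-1-a)Ee_a .
\end{equation}
The matrix $G$ is triangular with unit diagonal, and the last row of $B$ vanishes. Their product is
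\begin{equation}
T(E)\equiv GB=X+ED-E^2Y=e^{EY}Xe^{-EY},
\label{T}
\end{equation}
so $T^n=0$. This nilpotent quadratic matrix is familiar from the poles of solutions of Nahm's equations \cite{Hitchin}.

For an integer $\tau\geq0$, let $\mathcal Z_\tau$ be the space of $n\times n$ matrices $Z(E)$ whose first $n-1$ columns are constant and whose last column is a polynomial of degree at most $\tau$.

\medskip
\noindent{\bf Lemma.} {\it For any polynomials $q_j(E)$ with $\deg q_j\leq2j+\tau$, $0\leq j\leq n-1$, there is $Z\in\mathcal Z_\tau$ such that $\tr(ZT^j)=q_j$ for all these $j$.}
\medskip

To prove this, let first $\tau=0$. For $j\leq n-1$ the matrix $X^j$ is non-zero, commutes with $X$, and obeys $[D,X^j]=-2jX^j$. It is therefore the lowest vector of an irreducible multiplet of dimension $2j+1$, with $sl(2)$ acting by commutators. By Eq.(\ref{T}),
\begin{equation}
T^j=\sum_{l=0}^{2j}\frac{E^l}{l!}(\ad Y)^lX^j ,
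\end{equation}
so the coefficients of $T^j$ form a basis of this multiplet. Multiplets of different dimensions are linearly independent. Hence the $n^2$ coefficients of $T^0,\ldots,T^{n-1}$ form a basis of all $n\times n$ matrices, and their traces with a constant $Z$ can be prescribed freely.

For $\tau\geq1$ take $Z=E^\tau z\,e_{n-1}^T$ with a constant column $z$. The coefficient of $E^{2j+\tau}$ in $\tr(ZT^j)$ is
\[
(-1)^je_{n-1}^TY^jz=(-1)^jj!\,z_{n-1-j}.
\]
A suitable $z$ thus reproduces the coefficient of $E^{2j+\tau}$ in every $q_j$. Subtracting, we are left with the same problem for $\tau-1$, and the Lemma follows by induction.

Put $\tau=s-n$. Introduce $s$ scalars $\phi=(\phi_0,\ldots,\phi_{s-1})^T$ and $n$ vectors $\bV=(\bV_0,\ldots,\bV_{n-1})^T$, and let $\varphi$ be the column of the first $n$ scalars. Consider the system
\begin{align}
&\phi_{i+1}-E\phi_i=0\qquad(n-1\leq i\leq s-2),\label{a}\\
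&G(E)\bV-\bp\,(\varphi+W\phi)=0,\label{b}\\
&\bp\cdot\bV-B(E)\varphi-e_{n-1}\Bigl(\sum_{i=0}^{s-1}w_i\phi_i+w_sE\phi_{s-1}\Bigr)=0 .\label{c}
\end{align}
Its free parameters are a constant $n\times s$ matrix $W$ and the numbers $w=(w_0,\ldots,w_s)$. It has the form (\ref{eq}) and consists of $s$ scalar and $n$ vector equations, so (i) holds. By Eq.(\ref{b}), all vectors in a plane wave are parallel to $\bp$, so (iii) holds as well.

With the help of Eq.(\ref{a}) we can write $W\phi=Z(E)\varphi$, where $Z$ runs over $\mathcal Z_\tau$ as $W$ varies. The bracket in Eq.(\ref{c}) becomes $\ell(E)\varphi$, with the row
\[
\ell(E)=\Bigl(w_0,\ \ldots,\ w_{n-2},\ \sum_{i=n-1}^{s}w_iE^{i-n+1}\Bigr).
\]
In Eqs.(\ref{a}),(\ref{b}) the unknowns $\phi_n,\ldots,\phi_{s-1},\bV$ enter through a triangular matrix with unit diagonal. We eliminate them, multiply Eq.(\ref{c}) by $G$, and use $Ge_{n-1}=e_{n-1}$. The result is
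\begin{equation}
K\varphi=0,\qquad K(E,u)=u\bigl(I+Z(E)\bigr)-T(E)-e_{n-1}\ell(E).
\label{K}
\end{equation}
Consequently $\det\Lambda=\pm\det K$, and the kernels of $\Lambda$ and $K$ have equal dimensions. Determinants of matrices linear in one variable and polynomial in another were studied in \cite{Larson}. Here the additional requirement is that $K(E,0)$ contain the factor $G$, of constant determinant, which prevents the transverse parts of the vectors from propagating.

Let $\mathcal P$ be the space of polynomials $\sum_{r=0}^ng_r(E)u^r$ with
\begin{equation}
\deg g_0\leq s,\qquad \deg g_r\leq s+n-2r\quad(1\leq r\leq n).
\label{P}
\end{equation}
By Eq.(\ref{s}), $F\in\mathcal P$. The dimension of $\mathcal P$ is $ns+s+1$, which equals the number of parameters $(W,w)$.

Let us check that $\det K\in\mathcal P$. Its degree in $u$ is at most $n$. Give $E$ weight 1 and $u$ weight 2. The first $n-1$ columns of $K$ have weight at most 2, and the last has weight at most $\tau+2$. So $\det K$ has weight at most $s+n$, which is the second condition in (\ref{P}).

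At $u=0$ we have $\det K=(-1)^n\det(B+e_{n-1}\ell)$. The kernel of $B$ is spanned by the column with components $\binom{n-1}{a}E^a$. The cofactors of the last row are proportional to these components, and the first cofactor equals $(-1)^{n-1}(n-1)!$. Therefore
\begin{equation}
\det K(E,0)=-(n-1)!\left[\sum_{a=0}^{n-2}\binom{n-1}{a}w_aE^a+\sum_{i=n-1}^{s}w_iE^i\right],
\label{rest}
\end{equation}
which gives the first condition in (\ref{P}).

We have obtained a polynomial map $(W,w)\mapsto\det K$ into $\mathcal P$. At the origin its value is $\det(u-T)=u^n$. Since $\adj(u-T)=\sum_{j=0}^{n-1}u^{n-1-j}T^j$, its derivative at the origin in the direction $W$ is
\begin{equation}
\sum_{j=0}^{n-1}u^{n-j}\tr(ZT^j).
\label{der}
\end{equation}
For $r=n-j$ the bound in (\ref{P}) is exactly $2j+\tau$. By the Lemma, the expressions (\ref{der}) fill the subspace $g_0=0$ of $\mathcal P$. By Eq.(\ref{rest}), the derivatives in the directions $w$ produce every $g_0$. The full derivative is thus surjective, and hence invertible. By the inverse function theorem, every element of $\mathcal P$ close enough to $u^n$ equals $\det K$ for some small $(W,w)$. The map has real coefficients, so $(W,w)$ is real for a real polynomial.

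Now choose a real $E_0$ with $f_n(E_0)\neq0$, and for $\epsilon>0$ put
\begin{equation}
F_\epsilon(E,u)=\frac{\epsilon^{2n}F(E_0+\epsilon E,\,u/\epsilon^2)}{f_n(E_0)}
=\sum_{r=0}^n\epsilon^{2(n-r)}\frac{f_r(E_0+\epsilon E)}{f_n(E_0)}\,u^r .
\end{equation}
This polynomial belongs to $\mathcal P$ and tends to $u^n$ as $\epsilon\to0$. For a fixed small $\epsilon$, the system (\ref{a})--(\ref{c}) therefore provides a matrix $\Lambda_\epsilon$ with determinant $\pm F_\epsilon$. Then
\begin{equation}
\Lambda(E,\bp)=\Lambda_\epsilon\!\left(\frac{E-E_0}{\epsilon},\ \epsilon\bp\right)
\label{final}
\end{equation}
satisfies (i)--(iii) exactly for the original $F$. This proves Eq.(\ref{main}).

It remains to show that for small $(W,w)$ the rank of $K$ is at least $n-1$ at all complex $(E,u)$. Let $(\mu,\nu)$ run over the unit sphere in $\mathbb C^2$. For $|E|\leq1$, the matrix $K$ is a non-zero multiple of one of the matrices
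\[
\mu(I+Z)-\nu(T+e_{n-1}\ell).
\]
At $W=0$, $w=0$ these have rank at least $n-1$, because $T$ is similar to $X$. For $|E|\geq1$ put $\zeta=1/E$. The first $n-1$ columns of $K$ are, up to a non-zero factor, those of
\[
\mu(I+Z)-\nu(\zeta^2X+\zeta D-Y+\zeta^2e_{n-1}\ell).
\]
These columns are polynomials in $\zeta$, so they are defined on the whole disc $|\zeta|\leq1$. At $W=0$, $w=0$ they are independent. This is clear if $\nu=0$. If $\nu\neq0$, deleting the top row leaves a triangular matrix with diagonal entries $\nu(n-1-a)\neq0$. In both regions the variables run over a compact set, so the bound on the rank persists for all sufficiently small $(W,w)$. Taking $\epsilon$ small enough completes the proof of the Theorem.

Some values of (\ref{main}) are listed below.
\begin{center}
\begin{tabular}{l|ccc|c}
$F$ & $n$ & $d_0$ & $d$ & $N_{\min}$\\ \hline
$E^2-u-m^2$ & 1 & 2 & 2 & 5\\
$E^2-u-m^2+(LE)^\alpha u$ & 1 & 2 & $\alpha+2$ & $\alpha+4$\\
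$E^2-u-m^2+LE^3$ & 1 & 3 & 3 & 6\\
$E^2-P(u)$, \ $\deg P=n\geq2$ & $n$ & 2 & $2n$ & $4n$\\
$(E^2-u-m_1^2)(E^2-u-m_2^2)$ & 2 & 4 & 4 & 10
\end{tabular}
\end{center}
Thus the equations of \cite{DKP} and \cite{Kruglov0} cannot be shortened even if boosts are abandoned, whereas those of \cite{Kruglov1} and \cite{Kruglov2} are not minimal.

\section{Solutions and Lagrangian}

In Fedorov's method \cite{Fedorov}, plane waves are represented by a projection matrix which is a polynomial in $\Lambda$. For the equation (\ref{final}), the matrix $\adj\Lambda$ has rank one on shell, and it is a polynomial in $\Lambda$ by the Cayley--Hamilton theorem. Hence, wherever the denominator is non-zero,
\begin{equation}
\Pi=\frac{\adj\Lambda}{\tr\adj\Lambda},\qquad \Pi^2=\Pi,\qquad\Lambda\Pi=0 .
\label{Pi}
\end{equation}

The denominator can be made non-zero at all but finitely many points $(E,u)$ of the mass shell. Indeed, on shell $\adj\Lambda$ is the product of a right null vector $(\phi,\bV)$ and a left null vector $(\widetilde\phi,\widetilde\bV)$. Both $\phi$ and $\widetilde\phi$ are non-zero, because the vector block $G\otimes I_3$ is invertible. Let us recombine the $s$ scalar equations by a constant invertible matrix $S$. This preserves (i)--(iii) and the solutions, and the denominator becomes
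\[
\det S\,\bigl(\widetilde\phi\,S^{-1}\phi+\widetilde\bV\cdot\bV\bigr).
\]
Choose one point on each irreducible component of the curve $F(E,u)=0$. For a generic real $S$ this expression is non-zero at all the chosen points. By rotation invariance the denominator is a polynomial in $E$ and $u$. It has no common factor with $F$, so the two have finitely many common zeros.

More can be said for relations of the type used in \cite{Smolin},
\begin{equation}
F=f(E)-g(E)\,u ,
\label{fg}
\end{equation}
where $f$ and $g$ are non-zero real polynomials without common roots. Eq.(\ref{foam}) is of this type for every $\alpha$ if $|Lm|\neq1$. Now $s=\max(\deg f,\deg g+1)$. Let $\xi(x)=(1,x,\ldots,x^{s-1})^T$. Define a column $b$ and a real symmetric $s\times s$ matrix $A(E)$ by $g(x)=b^T\xi(x)$ and
\begin{equation}
\xi(x)^TA(E)\,\xi(y)=\frac{(E-y)f(x)g(y)-(E-x)g(x)f(y)}{x-y}.
\label{Bez}
\end{equation}
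This is the B\'ezout matrix of $f(x)$ and $(E-x)g(x)$. Its use as a symmetric linearization of a polynomial in one variable is taken from \cite{Mackey}, \cite{NNT}. The $s\times s$ B\'ezout matrix of two polynomials, the larger of whose degrees is $s$, is invertible exactly when they have no common root (see \cite{NNT}). So $\det A(E)$ does not vanish identically. Setting $y=E$ in Eq.(\ref{Bez}) gives
\begin{equation}
A(E)\xi(E)=f(E)\,b .
\label{Axi}
\end{equation}
We take the following real symmetric matrix of size $s+3$:
\begin{equation}
\Lambda=\begin{pmatrix}A(E)&-b\,\bp^T\\-\bp\,b^T&I_3\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\phi\\ \bV\end{pmatrix}.
\label{sym}
\end{equation}

To solve this equation, multiply its scalar rows by a constant invertible matrix that sends $b$ to $(0,\ldots,0,1)^T$. The first $s-1$ rows then do not contain $\bV$, and by Eq.(\ref{Axi}) they annihilate $\xi(E)$. Rows of first degree with this property form a space of dimension $2s-(s+1)=s-1$, spanned by the expressions $\phi_{i+1}-E\phi_i$. Our $s-1$ rows are independent because $\det A\not\equiv0$, so they are equivalent to $\phi=\xi(E)\Phi$ with $\Phi=\phi_0$. The remaining rows give
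\begin{equation}
\bV=\bp\,g(E)\Phi,\qquad \bigl(f(E)-g(E)\bp^2\bigr)\Phi=0 .
\end{equation}
This elimination changes the determinant only by a non-zero constant. Thus (i)--(iii) hold and the equation is minimal. Moreover, all its components are derivatives of one scalar field, and it follows from the Lagrangian $\mathcal L=\Psi^\dagger\Lambda(i\partial_t,-i\nabla)\Psi$, which is real up to a total derivative.

Since the left and right null vectors now coincide, Eq.(\ref{Pi}) becomes
\begin{equation}
\Pi=\frac{\psi\psi^T}{\psi^T\psi},\qquad
\psi=\begin{pmatrix}\xi(E)\\ g(E)\bp\end{pmatrix},\qquad
\psi^T\psi=\sum_{i=0}^{s-1}E^{2i}+g(E)^2\bp^2\geq1 .
\label{Pi2}
\end{equation}
This matrix is regular at every real point of the mass shell. For Eq.(\ref{foam}) with $\alpha=1$ we have $f=E^2-m^2$, $g=1-LE$, and
\begin{equation}
\Lambda=\begin{pmatrix}
-m^2(1+LE)&E+Lm^2&-\bp^T\\
E+Lm^2&-(1+LE)&L\bp^T\\
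-\bp&L\bp&I_3
\end{pmatrix}.
\label{five}
\end{equation}
The value $m=0$ is allowed here. So the absence of an on-shell projection matrix in \cite{Kruglov2} is due to the matrices chosen there, and not to the vanishing mass.

For $n\geq2$ a minimal equation cannot always be made Hermitian. Take $F=(1+u)(E^2-u)$, for which $N_{\min}=8$. Suppose that an eight-component equation has Hermitian coefficients and unitary $U$. By the Theorem it contains two scalars and two vectors, so
\[
\Lambda_0=\begin{pmatrix}A_0(E)&kC^\dagger\\ kC&A_1(E)\end{pmatrix},
\]
where $\det A_1$ is a non-zero constant. The term $k^4$ in Eq.(\ref{zero}) forces $\det C\neq0$, and a redefinition of the scalars makes $C=I$. Then $A_0A_1$ has the eigenvalues $E^2$ and $-1$.

Put $M_j(\theta)=\cos\theta\,A_j(\tan\theta)$, extended by continuity to all real $\theta$. The eigenvalues $\sin^2\theta$ and $-\cos^2\theta$ of $M_0M_1$ never coincide. Let $v$ be a unit eigenvector for $\sin^2\theta$. We have $M_1v\neq0$: this is evident if $\sin\theta\neq0$, and otherwise $M_1$ is invertible. Hence $v^\dagger M_1$ is a left eigenvector for the same simple eigenvalue, which implies $v^\dagger M_1v\neq0$. But this continuous real function of $\theta$ changes sign under $\theta\to\theta+\pi$, a contradiction.

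\section{Schr\"odinger form}

Suppose that $F=E^{d_0}+(\mbox{lower powers of }E)$, with $d_0\geq1$. This condition is necessary if $F$ is to be the characteristic polynomial of a Hamiltonian. We show that the minimal equation (\ref{final}) is then equivalent, by differential substitutions in both directions, to
\begin{equation}
i\partial_t\chi=\mathcal H(\bp^2)\chi,\qquad \det\bigl(E-\mathcal H(u)\bigr)=F(E,u),
\label{Sch}
\end{equation}
where $\mathcal H$ is a $d_0\times d_0$ matrix polynomial.

The minimal equation is equivalent to $K\varphi=0$, with $K$ rescaled as in Eq.(\ref{final}). Let $\mathcal M$ be the $\mathbb C[E,u]$-module generated by the $n$ components of $\varphi$, subject to the relations $K\varphi=0$. It is annihilated by $F$, so it is finitely generated over $\mathbb C[u]$. For each $u_0\in\mathbb C$, the Smith normal form of $K(E,u_0)$ shows that $\mathcal M/(u-u_0)\mathcal M$ has dimension $d_0$, and that $E$ acts on it with the characteristic polynomial $F(E,u_0)$. A torsion part of $\mathcal M$ would make this dimension jump at some $u_0$. Therefore $\mathcal M$ is free of rank $d_0$ over $\mathbb C[u]$. Let $\chi$ be a column of basis elements. They are differential expressions in $\varphi$, and $\varphi$ is expressed through them by powers of the Laplacian. All relations between them follow from $E\chi=\mathcal H(u)\chi$, where $\mathcal H$ is the matrix of multiplication by $E$. This is Eq.(\ref{Sch}).

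For the symmetric equation (\ref{sym}) with $\deg f>\deg g$, the Hamiltonian is explicit. After eliminating $\bV$ we have
\begin{equation}
\bigl(A(E)-u\,bb^T\bigr)\phi\equiv\bigl(E\eta-\Omega(u)\bigr)\phi=0 .
\end{equation}
Both $\eta$ and $\Omega$ are real and symmetric. By Eq.(\ref{Bez}), $\eta$ is the B\'ezout matrix of $f$ and $g$, so it is invertible and $\mathcal H=\eta^{-1}\Omega$. The matrices $\eta\mathcal H$ and $\Omega\mathcal H$ are symmetric. Hence the charge $\int\phi^\dagger\eta\phi\,d^3x$ and the energy $\mathcal E=\int\phi^\dagger\Omega\phi\,d^3x$ are conserved for fields that decay at infinity. For Eq.(\ref{five}) one finds
\begin{equation}
\eta=\begin{pmatrix}-Lm^2&1\\1&-L\end{pmatrix},\qquad
\mathcal H=\begin{pmatrix}0&1\\ \bp^2+m^2&-L\bp^2\end{pmatrix}.
\end{equation}
At $m=0$, passing to the components of $\eta\phi$ in reversed order gives the Hamiltonian of \cite{Kruglov2}. In terms of $\sigma=\Phi-iL\partial_t\Phi$, the energy is
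\begin{equation}
\mathcal E=\int\Bigl(|\nabla\sigma|^2+m^2|\sigma|^2+(1-L^2m^2)\,|\partial_t\Phi|^2\Bigr)d^3x .
\end{equation}
It is positive definite for $|Lm|<1$, in particular for massless particles with any $L$.

\section{Conclusion}

For every isotropic polynomial dispersion relation, the smallest rotation-covariant first-order equation for spinless particles has $3n+\max(d_0,d-n)$ components. Its field content is fixed by these three degrees, and auxiliary fields of spin higher than one never reduce the count. The minimal equation can be chosen to have exactly one plane wave at each point of the mass shell.

For the relations (\ref{fg}) we have given the minimal equation in closed Lagrangian form, with a projection matrix that is regular on the whole real mass shell. The relation (\ref{foam}) requires $\alpha+4$ components. Thus the leading space-time foam correction, $\alpha=1$, needs no more fields than the undeformed Duffin--Kemmer--Petiau theory.

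For $n\geq2$ the coefficients come from the inverse function theorem and are not given in closed form, and we do not claim that all components are derivatives of a single scalar. The example in Sec.~3 shows that Hermiticity can require additional components. Their exact number for a general real $F$ is not determined here.

\end{document}
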